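\documentclass[11pt]{amsart}
\usepackage{amssymb,bbm}
\usepackage{geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Mat}{\mathsf{Mat}}
\DeclareMathOperator{\coker}{\mathsf{coker}}
\DeclareMathOperator{\ord}{\mathsf{ord}}
\DeclareMathOperator{\wt}{\mathsf{wt}}
\newcommand{\sHom}{\mathit{Hom}}
\newcommand{\sExt}{\mathit{Ext}}
\newcommand{\md}{\mbox{-}\mathsf{mod}}
\newcommand{\kk}{\mathbbm{k}}
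\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\lar}{\longrightarrow}
\def\kA{\mathcal A}\def\kB{\mathcal B}\def\kC{\mathcal C}\def\kE{\mathcal E}
\def\kF{\mathcal F}\def\kH{\mathcal H}\def\kL{\mathcal L}\def\kM{\mathcal M}
\def\kN{\mathcal N}\def\kO{\mathcal O}\def\kP{\mathcal P}\def\kR{\mathcal R}
\def\kS{\mathcal S}\def\kT{\mathcal T}
\def\sD{\mathsf D}\def\sE{\mathsf E}\def\sF{\mathsf F}\def\sG{\mathsf G}
\def\sI{\mathsf I}\def\sK{\mathsf K}\def\sP{\mathsf P}\def\sT{\mathsf T}
\def\tE{\widetilde{\mathsf E}}\def\tF{\widetilde{\mathsf F}}
\def\tG{\widetilde{\mathsf G}}\def\tH{\widetilde{\mathsf H}}

\title{Non-commutative nodal curves and reflection functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Burban and Drozd relating rational non-commutative nodal curves to finite dimensional algebras, by writing down the derived equivalence as a reflection functor.
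\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
Fix an algebraically closed field $\kk$ of any characteristic. Let $\nu\colon \PP^1 \to E$ be the map which glues the points $o^+ = (0:1)$ and $o^- = (1:0)$ into a node, and let $\Lambda$ be the algebra given by
\begin{equation}\label{E:cubic}
\xymatrix{
\circ \ar@/^/[r]^{z} \ar@/_/[r]_{w} & \circ \ar@/^/[r]^{a} \ar@/_/[r]_{b} & \bullet
}
\qquad az = 0 = bw.
\end{equation}
Drozd and Greuel \cite{DG} noticed a close resemblance between sheaves on $E$ and modules over $\Lambda$. Burban and Drozd \cite{BD11} found the reason: $\Lambda$ is derived equivalent to a certain sheaf of orders on $E$.

\smallskip
\noindent
There is also a naive way to pass from modules to sheaves. Suppose that the Kronecker part $(z,w)$ of a representation $R$ of \eqref{E:cubic} is projective. It then corresponds to a bundle $\kN$ on $\PP^1$ which is a sum of copies of $\kO$ and $\kO(-1)$. The cokernels of $z$ and $w$ are the spaces of polar parts, at $o^+$ and $o^-$, of sections of $\kN(o^+ + o^-)$. The two relations say exactly that $a$ and $b$ are defined on these spaces. So $R$ gives a two-term complex
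\begin{equation}\label{E:naive}
\nu_* \kN(o^+ + o^-) \lar R_\bullet,
\end{equation}
where the vector space $R_\bullet$ is placed at the node.

\smallskip
\noindent
\textbf{Question}. Does a formula like \eqref{E:naive} define a derived equivalence, and can this be seen from the formula itself?

\smallskip
\noindent
We show that the answer is yes for every rational non-commutative nodal curve $\XX$. Such a curve is given by an \emph{admissible datum} $(\tX, l, \approx)$, where $\tX$ is a disjoint union of projective lines. The same datum defines an algebra $\Lambda$ by a quiver with relations. For the tame data $(\vec p, \vec q, \approx)$ of \cite{BD}, it is the algebra $\Lambda(\vec p, \vec q, \approx)$ of that paper. All definitions are recalled below. In this way we obtain a new proof of the main theorem of \cite{BD}, both as stated in its introduction and in the more general form of its Section~5.2.

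\smallskip
\noindent
\textbf{Theorem} (Burban--Drozd; see Corollary \ref{C:main}). Write $\widetilde\XX$ for the hereditary cover and $\YY$ for the Auslander curve of $\XX$. There are exact functors
\begin{equation}\label{E:main}
\begin{array}{c}
\xymatrix{
 & D^b\bigl(\Coh(\widetilde{\XX})\bigr) \ar[ld]_{\nu_*}  \ar@{^{(}->}[d]^-{\tE} & \\
D^b\bigl(\Coh(\XX)\bigr) & D^b\bigl(\Coh(\YY)\bigr) \ar@{->>}[l]_-{\sP}  \ar[r]^-{\sT} & D^b(\Lambda\md) \\
 & \Perf(\XX) \ar@{_{(}->}[u]_-{\sE}  \ar@{_{(}->}[lu]^-{\sI} &
}
\end{array}
\end{equation}
such that both triangles commute, $\sT$ is an equivalence, $\sP$ is a Verdier localization, and $\sE$, $\tE$ are fully faithful. Here $\sI$ is the inclusion and $\nu_*$ is restriction of scalars.

\smallskip
\noindent
The proof in \cite{BD} starts from the theory of minors \cite{BDG}, which gives a recollement and bounds the global dimension of $\YY$. The tilting theorem of Geigle and Lenzing \cite{GL} then leads to a tilting complex, and Keller's theorem \cite{Keller} turns this complex into an equivalence. Finally, its endomorphism algebra is identified with $\Lambda$ through minimal projective resolutions over the local orders. Drozd's later work on Backstr\"om rings \cite{Drozd} also goes through recollements and derived Morita theory. For stacky chains and cycles, Lekili and Polishchuk \cite{LP} compute the extension groups at the nodes and the algebra of an exceptional collection.

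\smallskip
\noindent
We use none of these results and go in the opposite direction, from modules to sheaves. The restriction $\Coh(\YY) \to \Coh(\widetilde\XX)$ has \emph{exact} adjoints on both sides. The cokernel of the natural map between them is made of the cokernels of the arrows occurring in the zero relations of $\Lambda$ (Lemma \ref{L:key}). Hence a projective $\Lambda$-module $R$ defines a two-term complex $\Phi(R)$ as in \eqref{E:naive}. One adjunction recovers from $\Phi(R)$ the spaces of $R$ at the vertices $\circ$, and the other recovers those at the vertices $\bullet$. This makes $\Phi$ fully faithful. Only bounded complexes of coherent sheaves occur. Besides textbook homological algebra, we need Serre's vanishing theorem and the cohomology of $\kO(-1)$, $\kO$ and $\kO(1)$ on $\PP^1$.

\smallskip
\noindent
Several ingredients are borrowed. The sheaves $\kL_v$ and $\kS_\gamma$ and the adjoint functors used below all appear in \cite{BD}, whose tilting complex turns out to be the image under $\Phi$ of a projective generator. The two adjoints correspond to the two semi-orthogonal decompositions in \cite[Section 4]{Drozd}. Lemma \ref{L:bundles} is essentially due to Geigle and Lenzing; Iyama and Lerner \cite{IL} make a similar computation with orders. The assertion on $\sP$ is a case of a theorem of Miyachi \cite{Miyachi}. We prove both directly. Replacing the space at a sink by a kernel is the idea of the reflection functors of Bernstein, Gelfand and Ponomarev \cite{BGP}; for related equivalences of triangular matrix rings see Ladkani \cite{Ladkani}. Our contribution is the formula for $\Phi$ and the proof based on it.

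\section{Some homological prerequisites}

\noindent
Modules are left modules, and they are finitely generated or coherent. We write $\Ext^i(M,N)$ for $\Hom(M, N[i])$ in the bounded derived category; for modules this is Yoneda's group. A class of objects \emph{generates} a triangulated category if no proper strictly full triangulated subcategory contains it. We shall use three standard facts.
\begin{itemize}
\item[(F1)] An adjoint pair of exact functors between abelian categories, applied termwise, gives an adjoint pair between the bounded derived categories, with termwise unit and counit.
\item[(F2)] An exact functor of triangulated categories which is bijective on $\Hom(P, R[i])$, for all $i$ and all $P, R$ in a generating class, is fully faithful \cite{Beilinson}. The essential image of a fully faithful exact functor is a triangulated subcategory.
\item[(F3)] If $\sK \subseteq \sD$ is a thick subcategory and $\Hom_\sD(Y, \sK) = 0$, then $\Hom_\sD(Y, Z) \to \Hom_{\sD/\sK}(Y,Z)$ is bijective for all $Z$ (the dual of \cite[Lemma 9.1.5]{Neeman}).
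\end{itemize}

\smallskip
\noindent
Let $\kR$ be a coherent sheaf of algebras on a projective curve $X$. An $\kR$-module $\kP$ is \emph{locally projective} if its stalks are projective; the functor $\sHom_\kR(\kP, -)$ of local homomorphisms is then exact. Every $\kR$-module is a quotient of some $\kR(-n)^d$, so a perfect complex has a finite locally projective resolution. Thus the perfect derived category is the subcategory generated by the locally projective modules. The next lemma is also standard.

\begin{lemma}\label{L:vanishing}
If $\kP$ is locally projective and $H^1\bigl(X, \sHom_\kR(\kP, \kN)\bigr) = 0$, then $\Ext^i_\kR(\kP, \kN) = 0$ for all $i > 0$.
\end{lemma}

\begin{proof}
Call a module $\kN$ good if this $H^1$ vanishes. Quotients of good modules are good, because $X$ is a curve. Any module $\kE$ embeds into $\kE(n)^d$ by means of generating sections of $\kO_X(n)$, and $\kE(n)^d$ is good for $n \gg 0$.

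A Yoneda class in $\Ext^i(\kP, \kN)$ is killed by some embedding $\kN \subseteq \kE$, and we may take $\kE$ good. The class then comes from $\Ext^{i-1}(\kP, \kE/\kN)$. For $i = 1$ it is zero, since $\Hom(\kP, \kE) \to \Hom(\kP, \kE/\kN)$ is onto when $\kN$ is good. For $i > 1$ it is zero by induction.
\end{proof}

\section{Non-commutative nodal curves and their algebras}

\subsection{Nodal curves in terms of lattices}
We restate the construction of \cite[Section 4.2]{BD}. Let $\tX$ be a finite disjoint union of projective lines. Let $l$ be a function from its closed points to the positive integers, equal to $1$ almost everywhere, and put
$$\Pi = \bigl\{(x,i) \,\big|\, x \in \tX,\ 1 \le i \le l(x)\bigr\}.$$
Let $\approx$ be a symmetric relation on $\Pi$ in which every element has at most one partner, possibly itself. Elements with a partner are called \emph{special}, and we assume that they are finite in number. We attach one \emph{bullet} to each unordered pair $\omega' \approx \omega''$ of distinct elements, and two bullets to each $\omega$ with $\omega \approx \omega$. We write $\omega \sim \gamma$ if the bullet $\gamma$ is attached to $\omega$ or to a pair containing $\omega$.

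\begin{definition}
The datum $(\tX, l, \approx)$ is \emph{admissible} if the elements of $\Pi$ and the bullets can be given positive integer weights such that
\begin{itemize}
\item $\wt(\omega) = \sum_{\gamma \sim \omega} \wt(\gamma)$ for every special $\omega$;
\item the number $m = \sum_i \wt(x,i)$ depends only on the component of $x$.
\end{itemize}
\end{definition}

\noindent
Fix any such weights. On each component put $\kL = \kO^m$. For a point $x$ of this component, consider the chain
$$
\kL = \kL_{x,0} \supset \kL_{x,1} \supset \dots \supset \kL_{x, l(x)} = \kL(-x),
$$
where $\kL_{x,i}$ consists of the sections whose first $\wt(x,1) + \dots + \wt(x,i)$ coordinates vanish at $x$. Let $\kH \subseteq \Mat_m(\kO)$ be the sheaf of matrices preserving all these chains. In other words, their value at each point is block lower triangular.

For $\omega = (x,i)$, the skyscraper $V_\omega = \kL_{x,i-1}/\kL_{x,i} = \kk^{\wt(\omega)}$ is a simple $\kH$-module, on which a matrix acts through its $i$-th diagonal block at $x$. Put $U_\gamma = \kk^{\wt(\gamma)}$. The decompositions
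\begin{equation}\label{E:VU}
V_\omega = \bigoplus_{\gamma \sim \omega} U_\gamma \qquad (\omega \mbox{ special})
\end{equation}
give an embedding of semisimple algebras, and the action on the $V_\omega$ gives a surjection:
$$
\bar A := \prod_\gamma \End_\kk(U_\gamma) \;\subseteq\; \bar H := \prod_{\omega \ \mathrm{special}} \End_\kk(V_\omega), \qquad \pi\colon \kH \twoheadrightarrow \bar H.
$$
Let $\nu\colon \tX \to X$ be the finite map onto the projective curve obtained by gluing $x$ and $y$ transversally whenever $(x,i) \approx (y,j)$ for some $i,j$. We regard $\kH$ and its modules as sheaves on $X$ by means of $\nu_*$; this changes neither the category of modules nor cohomology. Then $\bar A \subseteq \bar H$ are skyscraper $\kO_X$-algebras.

\begin{definition}
Put $\kA = \pi^{-1}(\bar A)$. The \emph{non-commutative nodal curve} of the datum is $\XX = (X, \kA)$, and its \emph{hereditary cover} is $\widetilde\XX = (X, \kH)$. The \emph{conductor} $\kC$ is the largest right ideal of $\kH$ contained in $\kA$.
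\end{definition}

\noindent
We have $\kC = \ker(\pi)$. To see this, it suffices to check that $\bar A$ contains no non-zero right ideal of a factor $\End_\kk(V_\omega)$ of $\bar H$. If $\omega \not\approx \omega$, then $\bar A$ meets this factor in zero. If $\omega \approx \omega$, such an ideal contains a map of rank one which is non-zero on both summands of \eqref{E:VU}, and this map is not block diagonal.

\subsection{The algebra of a datum}
Choose a finite set $\Sigma \subset \tX$ containing all points which have $l(x) \ge 2$ or carry a special element. Choose coordinates $(z:w)$ on each component and, for $x \in \Sigma$, a non-zero linear form $\lambda_x(z,w)$ vanishing at $x$. Paths are composed from right to left.

\begin{definition}\label{D:algebra}
The quiver of the \emph{canonical algebra} $\Gamma$ has, for each component of $\tX$, two vertices $0, \infty$ and two arrows $z, w\colon 0 \to \infty$. For each $x \in \Sigma$ on this component it also has an arm, with one relation:
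$$
0 \xrightarrow{\varrho_{(x,1)}} \circ \xrightarrow{\varrho_{(x,2)}} \cdots \xrightarrow{\varrho_{(x,l(x))}} \infty,
\qquad \varrho_{(x,l(x))} \cdots \varrho_{(x,1)} = \lambda_x(z,w).
$$
Let $s(\omega)$ and $t(\omega)$ be the source and target of $\varrho_\omega$. The algebra $\Lambda$ is obtained from $\Gamma$ by adding the bullets as new vertices and, whenever $\omega \sim \gamma$, an arrow $\vartheta_{\gamma\omega}\colon t(\omega) \to \gamma$ with the relation $\vartheta_{\gamma\omega}\varrho_\omega = 0$.
\end{definition}

\begin{example}\label{Ex:tame}
A tame datum $(\vec p, \vec q, \approx)$ has components of two kinds.
\begin{itemize}
\item The lengths at $(0:1)$ and $(1:0)$ are $p^+$ and $p^-$. Take the forms $z, w$. After the arrows $z,w$ are eliminated, two arms without relations remain.
\item The lengths at $(0:1)$, $(1:0)$, $(1:1)$ are $2,2,q$, and special elements occur only over $(1:1)$. Take the forms $-z, w, z-w$. Three arms remain, and the only relation says that their sum is zero.
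\end{itemize}
These are the algebras $\Gamma(p^+,p^-)$ and $\Gamma(2,2,q)$. So Definition \ref{D:algebra} gives exactly the quiver and relations of $\Lambda(\vec p, \vec q, \approx)$ in \cite[Section 5.3]{BD}.
\end{example}

\noindent
From now on $u, v$ denote vertices of $\Gamma$. We write $\varepsilon_v, \varepsilon_\gamma$ for the trivial paths, $P_v = \Lambda\varepsilon_v$ and $P_\gamma = \Lambda\varepsilon_\gamma$ for the indecomposable projectives, and $R_v, R_\gamma$ for the spaces of a representation $R$. For a module $R$ over $\Gamma$ or $\Lambda$ and a special $\omega$, put
$$
R^\omega = \coker\bigl(\varrho_\omega\colon R_{s(\omega)} \to R_{t(\omega)}\bigr).
$$
The zero relations mean that a $\Lambda$-module $R$ is a $\Gamma$-module $R|_\Gamma$ together with linear maps
\begin{equation}\label{E:theta}
\theta_\gamma\colon \bigoplus_{\omega \sim \gamma} R^\omega \lar R_\gamma.
\end{equation}
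The bullets are sinks. Hence $P_\gamma$ is simple and $P_v|_\Gamma = \Gamma\varepsilon_v$. Moreover, \emph{the maps \eqref{E:theta} are bijective for $R = P_v$}. Indeed, a path from $v$ to $\gamma$ is uniquely of the form $\vartheta_{\gamma\omega}\, p$, and the new relations kill just those in which the last arrow of $p$ is $\varrho_\omega$.

\subsection{Line bundles on the hereditary cover}
We attach an $\kH$-module $\kL_v$ to each vertex of $\Gamma$. On each component, $\kL_0 = \kL$ and $\kL_\infty = \kL(-1)$, while the $i$-th inner vertex of the arm of $x$ gets $\kL_{x,i}$. Identify $\kL(-1)$ with $\kL_{x,l(x)}$ through multiplication by $\lambda_x$. Each arrow $u \to v$ now defines an injective morphism $\kL_v \to \kL_u$: multiplication for $z$ and $w$, and inclusion for the $\varrho_\omega$. The relations of $\Gamma$ hold, so $\Gamma$ acts from the right on $\kT = \bigoplus_v \kL_v$. By construction, we have exact sequences
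\begin{equation}\label{E:simple}
0 \lar \kL_{t(\omega)} \xrightarrow{\ \varrho_\omega\ } \kL_{s(\omega)} \lar V_\omega \lar 0.
\end{equation}

\begin{lemma}\label{L:bundles}
The modules $\kL_v$ have the following properties.
\begin{enumerate}
\item They are locally projective, and so is the left $\kH$-module $\kC$.
\item Let $R$ be a projective $\Gamma$-module and $\kN = \kT \otimes_\Gamma R$. The canonical map $R_v \to \Hom_\kH(\kL_v, \kN)$ is bijective, and $H^1\bigl(X, \sHom_\kH(\kL_v, \kN)\bigr) = 0$.
\item They generate $D^b\bigl(\Coh(\widetilde\XX)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may work on one component of $\tX$, with function field $K$. The generic stalk of $\kH$ is $\Mat_m(K)$.

(1) At a point $x$, each column in the $i$-th block of $\kH$ is the stalk of $\kL_{x,i-1}$. These stalks are therefore projective, and so is that of $\kL_{x,l(x)}$, which is isomorphic to the stalk of $\kL_{x,0}$. This covers the stalks of all $\kL_v$. The stalk of $\kC$ is also the sum of its columns. Those in the $i$-th block are stalks of $\kL_{x,i}$ if $(x,i)$ is special, and of $\kL_{x,i-1}$ otherwise.

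(2) We may assume that $R = \Gamma\varepsilon_u$, so $\kN = \kL_u$. A local homomorphism $\kL_v \to \kL_u$ commutes with $\Mat_m(K)$, hence is multiplication by some $g \in K$. For $0 \le i,j < l(x)$, the inclusion $g\kL_{x,i} \subseteq \kL_{x,j}$ at $x$ means that $\ord_x(g) \ge 0$ if $i \ge j$, and that $\ord_x(g) \ge 1$ if $i < j$. Let $u,v \ne \infty$. If there is a path from $u$ to $v$, the case $i<j$ occurs nowhere. Otherwise it occurs at exactly one point, the one whose arm contains $u$. The pairs involving $\infty$ follow by twisting, and we get
$$
\sHom_\kH(\kL_v, \kL_u) \cong
\begin{cases}
\kO(1) & \mbox{if } (u,v) = (0,\infty),\\
\kO & \mbox{for any other pair with a path from $u$ to $v$},\\
\kO(-1) & \mbox{if there is no path from $u$ to $v$}.
\end{cases}
$$
So $H^1$ always vanishes. In the three cases $R_v = \varepsilon_v\Gamma\varepsilon_u$ is spanned by $\{z,w\}$, by the unique path, and by the empty set. Each time, this spanning set is mapped to a basis of the global sections.

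(3) Each $\kL_{x,i}$ is isomorphic to some $\kL_v$, also when $x \notin \Sigma$. So the subcategory generated by the $\kL_v$ contains $V_\omega$ for all $\omega \in \Pi$. These are all the simple modules, since they filter the columns of $\kH/\kH(-x)$ for every $x$. Thus the subcategory contains all torsion modules. A torsion free module $\kN$ embeds into its generic stalk, which is isomorphic to that of $\kL^d$ for some $d$. Then $\kN \cap \kL^d$ has finite colength in both $\kL^d$ and $\kN$, so $\kN$ lies in the subcategory too.
\end{proof}

\section{Auslander curve and its functors}

\subsection{Embeddings and localization}

\begin{definition}
The \emph{Auslander curve} of $\XX$ is $\YY = (X, \kB)$, where
$\kB = \left(\begin{smallmatrix} \kA & \kH \\ \kC & \kH \end{smallmatrix}\right)$.
\end{definition}

\begin{remark}
The curve $\YY$ is of the same kind as $\XX$. Take the chains $\binom{\kL_{x,i}}{\kL_{x,i}}$ in $\kO^{2m}$ and insert $\binom{\kL_{x,i-1}}{\kL_{x,i}}$ for each special $(x,i)$. Their stabilizer is $\left(\begin{smallmatrix} \kH & \kH \\ \kC & \kH \end{smallmatrix}\right)$, and $\kB$ is the subsheaf acting through $\bar A$ on the subquotients $\binom{V_\omega}{0}$. So, up to a permutation of coordinates at each point, $\kB$ has the stalks given by the datum in which a non-special element is inserted before each special one. This operation preserves the shape of the tame data of Example \ref{Ex:tame}. We shall not need this fact.
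\end{remark}

\noindent
Let $e$ and $f$ be the upper and lower diagonal idempotents of $\kB$. We write a $\kB$-module $\kF$ as a column $\binom{e\kF}{f\kF}$. Its two entries define exact functors $\sG(\kF) = e\kF$ to $\Coh(\XX)$ and $\tG(\kF) = f\kF$ to $\Coh(\widetilde\XX)$. By the adjunction of tensor product and $\sHom$, the functor $\sG$ has the left adjoint $\sF = \kB e \otimes_\kA -$, while $\tG$ has the left and right adjoints
$$
\tF(\kN) = \kB f \otimes_\kH \kN = \begin{pmatrix} \kN \\ \kN \end{pmatrix}, \qquad
\tH(\kN) = \sHom_\kH(f\kB, \kN) = \begin{pmatrix} \sHom_\kH(\kC, \kN) \\ \kN \end{pmatrix}.
$$
The adjunctions identify $\sG\sF$, $\tG\tF$ and $\tG\tH$ with identity functors. Clearly $\tF$ is exact, and $\tH$ is exact by Lemma \ref{L:bundles}(1). By (F1), $(\tF, \tG, \tH)$ remains an adjoint triple on bounded derived categories. Let $\sP$ and $\tE$ be the functors $\sG$ and $\tF$, applied termwise.

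\begin{proposition}\label{P:formal}
These functors give the left half of diagram \eqref{E:main}:
\begin{enumerate}
\item $\tE$ is fully faithful and $\sP\tE = \nu_*$.
\item $\sP$ induces an equivalence $D^b\bigl(\Coh(\YY)\bigr)/\sK \to D^b\bigl(\Coh(\XX)\bigr)$, where $\sK = \ker(\sP)$.
\item There is a fully faithful exact functor $\sE\colon \Perf(\XX) \to D^b\bigl(\Coh(\YY)\bigr)$ with $\sP\sE \cong \sI$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The unit $\kN \to \tG\tF(\kN)$ is an isomorphism, and $\sG\tF(\kN)$ is $\kN$ viewed as an $\kA$-module.

(2) Apply $\sF$ termwise to bounded complexes, without deriving it. Since $\sG\sF$ is the identity, acyclic complexes go to $\sK$. So we get a functor $D^b\bigl(\Coh(\XX)\bigr) \to D^b\bigl(\Coh(\YY)\bigr)/\sK$, which is right inverse to the functor induced by $\sP$. It is also left inverse. Indeed, the counit $\sF\sG(\kF^\bullet) \to \kF^\bullet$ becomes an isomorphism under $\sG$, so its cone lies in $\sK$.

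(3) Let $\kP$ be a locally projective $\kA$-module. Then $\sF(\kP)$ is locally projective, and $\sHom_\kB(\sF(\kP), \kF) = \sHom_\kA(\kP, e\kF)$. If $e\kF = 0$, Lemma \ref{L:vanishing} gives $\Ext^i_\kB(\sF(\kP), \kF) = 0$ for all $i$. Such sheaves $\kF$ generate $\sK$. Hence the subcategory $\sD$ generated by all $\sF(\kP)$ satisfies $\Hom(\sD, \sK) = 0$. By (2) and (F3), $\sP$ is fully faithful on $\sD$. As $\sP\sF(\kP) = \kP$, it restricts to an equivalence $\sD \to \Perf(\XX)$. Let $\sE$ be a quasi-inverse.
\end{proof}

\noindent
On $\Perf(\XX)$, the left derived functor of $\sF$ takes values in $\sD$ and is right inverse to $\sP$. So it is isomorphic to $\sE$, and $\sP, \sE, \tE$ are the functors used in \cite{BD}.

\subsection{Comparison of the two adjoints}
The modules killed by $\tG$ are the modules over $\kB/\kB f \kB = \kA/\kC = \bar A$. Thus they are the direct sums of the pairwise non-isomorphic simple modules $\kS_\gamma = \binom{U_\gamma}{0}$.

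\begin{lemma}\label{L:rigid}
If $\tG(\kS) = 0$, then $\Ext^i_\kB(\kS_\gamma, \kS) = 0$ for all $i > 0$.
\end{lemma}

\begin{proof}
The module $\kS_\gamma$ is a direct summand of $\binom{\bar A}{0} = \kB e/\tF(\kC)$. All groups $\Ext^i_\kB(\tF(\kC), \kS)$ vanish by adjunction. For $i > 0$, the groups $\Ext^i_\kB(\kB e, \kS)$ vanish by Lemma \ref{L:vanishing}, because $\kS$ has finite support.
\end{proof}

\noindent
The next lemma links the curve with the zero relations of $\Lambda$.

\begin{lemma}\label{L:key}
Let $R$ be a projective $\Gamma$-module and $\kN = \kT \otimes_\Gamma R$. There is an exact sequence of $\kB$-modules, natural in $R$:
\begin{equation}\label{E:key}
0 \lar \tF(\kN) \lar \tH(\kN) \lar \bigoplus_\gamma \kS_\gamma \otimes_\kk \Bigl(\bigoplus_{\omega \sim \gamma} R^\omega\Bigr) \lar 0.
\end{equation}
\end{lemma}

\begin{proof}
The first map is adjoint to the identity of $\kN$. It is the identity on the lower entry. On the upper entry it is the restriction $\kN = \sHom_\kH(\kH, \kN) \to \sHom_\kH(\kC, \kN)$. Apply $\sHom_\kH(-,\kN)$ to the exact sequence of $\kH$-bimodules
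$$
0 \lar \kC \lar \kH \stackrel{\pi}\lar \bigoplus_{\omega\ \mathrm{special}} V_\omega \otimes_\kk V_\omega^* \lar 0.
$$
Since $\kN$ is torsion free, the restriction is injective. Its cokernel is $\bigoplus_\omega V_\omega \otimes_\kk \sExt^1_\kH(V_\omega, \kN)$, where $\kH$ acts on the first factors. Now \eqref{E:simple} gives an exact sequence
$$
0 \lar \sHom_\kH(\kL_{s(\omega)}, \kN) \lar \sHom_\kH(\kL_{t(\omega)}, \kN) \lar \sExt^1_\kH(V_\omega, \kN) \lar 0.
$$
By Lemma \ref{L:bundles}(2), it stays exact on global sections, where the first map becomes $\varrho_\omega\colon R_{s(\omega)} \to R_{t(\omega)}$. So the skyscraper $\sExt^1_\kH(V_\omega, \kN)$ is $R^\omega$. It remains to decompose the $\kA$-modules $V_\omega$ by \eqref{E:VU}.
\end{proof}

\section{Reflection on rational non-commutative nodal curves}

\subsection{Construction of the reflection functor}

\begin{definition}\label{D:Phi}
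For a projective $\Lambda$-module $R$, put $\kN(R) = \kT \otimes_\Gamma R|_\Gamma$ and $\kS(R) = \bigoplus_\gamma \kS_\gamma \otimes_\kk R_\gamma$. Let
$$
\Phi(R) = \Bigl(\tH\bigl(\kN(R)\bigr) \lar \kS(R)\Bigr)
$$
be the complex in degrees $0$ and $1$ whose differential is the surjection in \eqref{E:key} followed by the maps $1 \otimes \theta_\gamma$ from \eqref{E:theta}.
\end{definition}

\noindent
This is an additive functor with values in complexes of $\kB$-modules. The quiver of $\Lambda$ has no oriented cycles, so $D^b(\Lambda\md)$ is the homotopy category of bounded complexes of projectives. Taking total complexes, we get an exact functor
$$
\Phi\colon D^b(\Lambda\md) \lar D^b\bigl(\Coh(\YY)\bigr).
$$
For $R = P_v$ the maps $\theta_\gamma$ are bijective, and for $R = P_\gamma$ we have $\kN(R) = 0$. Together with \eqref{E:key}, this gives
\begin{equation}\label{E:values}
\Phi(P_v) \cong \tF(\kL_v), \qquad \Phi(P_\gamma) = \kS_\gamma[-1].
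\end{equation}

\subsection{The derived equivalence}

\begin{theorem}\label{T:equivalence}
The functor $\Phi$ is an equivalence.
\end{theorem}

\begin{proof}
Let $R$ be a projective $\Lambda$-module and $P$ an indecomposable projective one. By (F2), $\Phi$ is fully faithful if $\Hom(\Phi(P), \Phi(R)[i])$ vanishes for $i \ne 0$ and is identified by $\Phi$ with $\Hom_\Lambda(P,R)$ for $i = 0$.

\smallskip
\noindent
\emph{The case $P = P_v$.} Since $\tG$ kills $\kS(R)$, we have $\tG\Phi(R) = \kN(R)$, naturally in $R$. By \eqref{E:values} and the adjunction $(\tF, \tG)$, the functor $\tG$ induces bijections
$$
\Hom\bigl(\Phi(P_v), \Phi(R)[i]\bigr) \cong \Ext^i_\kH\bigl(\kL_v, \kN(R)\bigr).
$$
By Lemmas \ref{L:bundles}(2) and \ref{L:vanishing}, these groups vanish for $i \ne 0$. For $i = 0$, the map induced by $\Phi$ becomes the canonical bijection $\Hom_\Lambda(P_v,R) = R_v \to \Hom_\kH(\kL_v, \kN(R))$.

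\smallskip
\noindent
\emph{The case $P = P_\gamma$.} The complex $\Phi(R)$ has the subcomplex $\kS(R)[-1]$, with quotient $\tH(\kN(R))$. By the adjunction $(\tG, \tH)$, there are no non-zero morphisms from $\kS_\gamma$ to any shift of this quotient. Hence
$$
\Hom\bigl(\Phi(P_\gamma), \Phi(R)[i]\bigr) \cong \Ext^i_\kB\bigl(\kS_\gamma, \kS(R)\bigr).
$$
By Lemma \ref{L:rigid}, these groups vanish for $i \ne 0$. For $i = 0$, the functor $\Phi$ sends $r \in R_\gamma = \Hom_\Lambda(P_\gamma, R)$ to the morphism $\xi \mapsto \xi \otimes r$. This is a bijection by Schur's lemma.

\smallskip
\noindent
So $\Phi$ is fully faithful, and its essential image is triangulated. By \eqref{E:values}, the image contains all modules killed by $\tG$. By Lemma \ref{L:bundles}(3) and the exactness of $\tF$, it also contains $\tF(\kN)$ for every $\kH$-module $\kN$. For any $\kB$-module $\kF$, the kernel and cokernel of the counit $\tF\tG(\kF) \to \kF$ are killed by $\tG$. Hence the image contains every $\kF$, and therefore every bounded complex.
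\end{proof}

\begin{corollary}\label{C:main}
For every admissible datum $(\tX, l, \approx)$ on a disjoint union of projective lines, and every choice of weights, there is a commutative diagram \eqref{E:main} in which $\sT$ is an equivalence, $\sP$ is a Verdier localization, and $\sE$, $\tE$ are fully faithful. For a tame datum $(\vec p, \vec q, \approx)$ we have $\Lambda = \Lambda(\vec p, \vec q, \approx)$.
\end{corollary}

\begin{proof}
Let $\sT$ be a quasi-inverse of $\Phi$, and use Proposition \ref{P:formal} and Example \ref{Ex:tame}.
\end{proof}

\begin{remark}
In \cite[Section 5.2]{BD}, the algebra of a general datum is defined as the opposite endomorphism algebra of $\tF(\kT) \oplus \binom{\bar A}{0}[-1]$. By \eqref{E:values}, this complex is the image under $\Phi$ of the projective generator $\bigoplus_v P_v \oplus \bigoplus_\gamma P_\gamma^{\wt(\gamma)}$. So it is a tilting complex, and its algebra is Morita equivalent to $\Lambda$. Thus Corollary \ref{C:main} holds for that algebra as well.
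\end{remark}

\subsection{An exercise with the nodal cubic}
Definition \ref{D:Phi} makes sense for every $\Lambda$-module $R$ such that $R|_\Gamma$ is projective. It still computes $\Phi(R)$, because a projective resolution of such a module splits over $\Gamma$. If all $\theta_\gamma$ are onto, then $\Phi(R)$ is a sheaf, namely the kernel of the differential.

\begin{example}
For the nodal cubic $E$ we have $\kH = \nu_*\kO_{\PP^1}$ and $\sHom_\kH(\kC, \kN) = \kN(o^+ + o^-)$. So $\sP\Phi(R)$ is the complex \eqref{E:naive}. Take the representation of \eqref{E:cubic} with spaces $0, \kk, \kk$ and with $a = 1$, $b = \mu \ne 0$. Then $\kN = \kO(-1)$, and $\sP\Phi(R)$ is the subsheaf of $\nu_*\kN(o^+ + o^-) \cong \nu_*\kO(1)$ on which the two polar parts satisfy $c_+ + \mu c_- = 0$. As $\mu$ varies, we get all line bundles of degree one on $E$.
\end{example}

\end{document}
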